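\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}
\numberwithin{equation}{section}

\def\BC{{\mathbb C}}
\def\BN{{\mathbb N}}
\def\BQ{{\mathbb Q}}
\def\BZ{{\mathbb Z}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{RHom}}
\def\Ker{\operatorname{Ker}}
\def\Coker{\operatorname{Coker}}
\def\F{\operatorname{F}}
\def\H{\operatorname{H}}
\def\Poin{\operatorname{P}}

\begin{document}

\title{Aperiodic points and undecidable cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One aperiodic point module over a regular algebra is shown to make
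cohomology over the Koszul duals of its tensor powers computationally
universal. This gives a dichotomy for Sklyanin algebras and quantum
exterior algebras. A regular algebra is also constructed over whose
Koszul dual the eventual vanishing of Ext is undecidable.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Cohomology over an exterior algebra is predictable. If $N$ and $M$ are
finite dimensional graded modules, then the Poincar\'e series
\[
  \Poin_{N,M}(t)=\sum_{i\geq 0}\dim_k\Ext^i(N,M)\,t^i
\]
is a rational function. The reason is the
Bern\v{s}te\u{\i}n-Gel${}^\prime$fand-Gel${}^\prime$fand (BGG)
correspondence, which turns it into a Hilbert series over a polynomial
ring. The correspondence also tells when $\Ext^i(N,M)$ vanishes for
$i\gg0$: two subvarieties of projective space have to be disjoint.

J\o rgensen \cite{JBGG} extended the correspondence to the Koszul dual
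$A^!$ of any noetherian Koszul AS regular algebra $A$. He used it to
explain an example of Smith \cite{Smith}, in which a module with
bounded Bass numbers has an aperiodic resolution. Such a module
corresponds to a point of a non-commutative projective space which has
infinite orbit under twisting.

This raises the question of how much predictability survives.
Aperiodicity looks like a mild defect, since it is governed by one
automorphism of a curve. I will show that it allows general computation
to take place in cohomology.

Suppose that $A$ has an aperiodic point, and let $X\subseteq\BN$ be any
set which can be recognized in linear space, for instance the set of
primes. Theorem \ref{thm:main} gives two modules over some
$(A^{\otimes m})^!$, and integers $r$ and $s$, with
\begin{equation}
\label{equ:main}
  \Poin_{N,M}(t)=(1+t)\sum_{n\in X}t^n+\frac{s-rt}{(1-t)^m}.
\end{equation}
Already for $m=3$ the series can be transcendental, and no algorithm can
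tell whether it is rational (theorem \ref{thm:three}). One algebra to
which this applies is a quantum exterior algebra of dimension $64$.

For Sklyanin algebras and skew polynomial rings, the outcome is a
dichotomy (theorem \ref{thm:dichotomy}). If the parameters have finite
order, then all the series are rational. Otherwise, every $X$ as above
occurs.

The description of vanishing by disjoint varieties fails too. Theorem
\ref{thm:vanishing} gives a fixed noetherian Koszul AS regular algebra
over whose Koszul dual it is undecidable whether $\Ext^i(M,N)=0$ for
$i\gg0$. So no support varieties which can be computed from the modules
will detect this.

Infinite orbits have been a source of counterexamples since Schulz
\cite{Schulz}; see also \cite{JS}. Bergh and Oppermann \cite{BO} showed
that a quantum complete intersection has the finiteness property needed
for support varieties exactly when its parameters are roots of unity.
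The closest precedent for the present results is due to Anick
\cite{Anick}, who encoded Diophantine equations in Hilbert series. There
the algebra varies with the equation. In the undecidability theorems
below it is fixed, and all minimal resolutions grow polynomially.

Encoding counter machines in algebraic structures is a classical method,
surveyed in \cite{KS}. The linear systems of section \ref{sec:main} are
related to the undecidable difference equations of \cite{AP}. Section
\ref{sec:vanishing} uses the fact that return sets of commuting
automorphisms can be Diophantine, which is the theme of \cite{SY}.

Two questions remain open. I do not know whether tensor powers can be
avoided for Sklyanin algebras, nor whether the eventual vanishing of
$\Ext$ is decidable over quantum exterior algebras.

Section \ref{sec:linear} recalls the part of Koszul duality which is
needed, and section \ref{sec:machines} describes a model of computation.
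Section \ref{sec:main} turns its programs into modules, and section
\ref{sec:examples} derives the dichotomy. Section \ref{sec:vanishing}
treats vanishing. The following conventions hold everywhere.

\begin{Setup}
$k$ is a field with an element $\lambda\neq0$ which is not a root of
unity, and $\BN$ contains $0$. The letter $A$ denotes a connected graded
noetherian $k$-algebra which is Koszul and AS regular, as in
\cite{JBGG}. The algebra $A^{\otimes m}$ is Koszul, and I write
\[
  \Lambda_m=(A^{\otimes m})^!.
\]
This has dimension $(\dim_kA^!)^m$. Modules are graded left-modules, and
modules over Koszul duals are finite dimensional. The symbols $\Hom$ and
$\Ext$ include all graded degrees.
\end{Setup}

\begin{Remark}
A property of modules is called undecidable if there is a computable
sequence of modules $N_1,N_2,\ldots$ for which the set of $j$ such that
$N_j$ has the property is not recursive. The modules are given by
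matrices, whose entries are rational or lie in a fixed finite subset of
$k$.
\end{Remark}

\section{Linear complexes}
\label{sec:linear}

\begin{Remark}
\label{rmk:Koszul}
Let $B$ be a Koszul algebra with $B^!$ finite dimensional. Choose dual
bases $x_\alpha$ of $B_1$ and $\xi_\alpha$ of $B^!_1$. A $B^!$-module
$M$ gives a complex $\F M$ of $B$-modules,
\[
  (\F M)^p=B(p)\otimes M_p,\qquad
  b\otimes v\longmapsto\sum_\alpha bx_\alpha\otimes\xi_\alpha v.
\]
Call a bounded complex \emph{linear} if its $p$'th term is a finite sum
of copies of $B(p)$. Every linear complex has the form $\F M$, since the
differential squares to zero precisely when the $\xi_\alpha$ satisfy the
relations of $B^!$.

By \cite[sec.\ 2.12]{BGS}, the construction extends to a fully faithful
triangulated functor from the bounded derived category of $B^!$-modules
to the derived category of $B$-modules, and
$\F(M(j))\cong\Sigma^j(\F M)(-j)$. This does not require $B$ to be
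noetherian.

If $B$ is noetherian and AS regular and $Y$ is a finitely generated
$B$-module, then $Y_{\geq\rho}(\rho)$ has a linear free resolution for
$\rho\gg0$, by the main theorem of \cite{JLinear}.
\end{Remark}

\begin{Lemma}
\label{lem:Ext}
For $B^!$-modules $N$ and $M$,
\[
  \Ext^i_{B^!}(N,M)\cong\bigoplus_p\H^p\RHom_B(\F N,\F M)_{i-p}.
\]
\end{Lemma}

\begin{proof}
The left hand side is the sum over $j$ of the spaces of morphisms
$N\to\Sigma^iM(j)$ in the derived category. These correspond to the
morphisms $\F N\to\Sigma^{i+j}(\F M)(-j)$. Put $p=i+j$.
\end{proof}

\begin{Lemma}
\label{lem:matrix}
Let $L$ be a $B$-module with linear resolution $\F M$, and let $H_L(t)$
be its Hilbert series. Let $\Phi$ be an $s\times r$ matrix over $B_1$,
and let $\kappa_n$ be the dimension of the kernel of the induced map
$\Phi_n\colon L_n^r\to L_{n+1}^s$. Then there is a $B^!$-module $N$, read
off from the entries of $\Phi$, with
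\[
  \Poin_{N,M}(t)=(1+t)\sum_{n\geq0}\kappa_nt^n+(s-rt)H_L(t).
\]
\end{Lemma}

\begin{proof}
The rows of $\Phi$ define a linear complex $B(-1)^s\to B^r$ in
cohomological degrees $-1$ and $0$. Write it as $\F N$. Then
$\RHom_B(\F N,\F M)$ is the complex $\Phi\colon L^r\to L(1)^s$ in degrees
$0$ and $1$. Lemma \ref{lem:Ext} gives
\[
  \Ext^i_{B^!}(N,M)\cong\Ker\Phi_i\oplus\Coker\Phi_{i-1},
\]
and this has dimension
$\kappa_i+\kappa_{i-1}+s\dim L_i-r\dim L_{i-1}$.
\end{proof}

\section{Pebble machines}
\label{sec:machines}

The following are counter machines in which the sum of the counters is
constant. That sum will become the graded degree.

\begin{Definition}
A \emph{pebble machine} has $m\geq2$ piles and a finite set of states,
with a distinguished initial state $z_0$. Each state carries one
instruction, of one of three kinds.
\begin{itemize}
\item \emph{Move.} Transfer a pebble from pile $j$ to pile $l\neq j$,
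and follow an arrow to the next state.
\item \emph{Test.} Follow one arrow if pile $j$ is empty, and a second
arrow if it is not.
\item \emph{Stop.}
\end{itemize}
A \emph{configuration} is a pair $(z,a)$, where $z$ is a state and
$a\in\BN^m$ lists the sizes of the piles. It is \emph{terminal} if the
instruction of $z$ is to stop, or to move a pebble from an empty pile.
Every other configuration has a unique successor.

The machine \emph{accepts} $n$ if the run starting from
$(z_0,(n,0,\ldots,0))$ never reaches a terminal configuration. To
\emph{idle} means to enter a test whose two arrows both lead back to the
same test.
\end{Definition}

Call $X\subseteq\BN$ a \emph{linear space set} if a deterministic Turing
machine decides whether $n\in X$ using space linear in the number of
binary digits of $n$. Trial division shows that the primes form such a
set.

\begin{Lemma}
\label{lem:space}
Each linear space set $X$ is the set of numbers accepted by some pebble
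machine.
\end{Lemma}

\begin{proof}
The language $\{1^n\mid n\in X\}$ is decidable in logarithmic space,
because the length of the input can be counted in binary. By
\cite{Hartmanis}, a logarithmic space machine can be simulated by a
deterministic two-way finite automaton with some number $h$ of heads. So
there is such an automaton which halts on all inputs and decides $X$. On
input $1^n$ its heads have positions in $\{0,\ldots,n+1\}$. All it can
observe is which heads are at $0$ and which are at $n+1$.

Use $2h+1$ piles: the first pile, and a pair for each head. Write
$n=hn'+\rho$ with $0\leq\rho<h$. Deal the pebbles out cyclically to the
second piles of the $h$ pairs. Then return the $\rho$ surplus pebbles to
pile $1$, and record $\rho$ in the state.

A head position can be written uniquely as $hu+v$, where either
$0\leq u<n'$ and $0\leq v<h$, or $u=n'$ and $0\leq v\leq\rho+1$. Record
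$v$ in the state, and let the pair of piles contain $u$ and $n'-u$
pebbles. The head is at $0$ when $u=v=0$, and at $n+1$ when $n'-u=0$ and
$v=\rho+1$. Both conditions can be tested. A step of the head changes $v$
and moves at most one pebble within the pair.

So the automaton can be simulated. Idle if it accepts, and stop if it
rejects.
\end{proof}

\begin{Lemma}
\label{lem:Minsky}
There is a computable sequence of pebble machines with three piles,
accepting sets $X_1,X_2,\ldots$, with the following properties. Each
$X_j$ is either empty or consists of all powers of $2$ above some bound,
and $\{j\mid X_j=\emptyset\}$ is not recursive.
\end{Lemma}

\begin{proof}
The halting problem is undecidable for machines with two counters, both
initially zero \cite[ch.\ 14]{Minsky}. It is therefore also undecidable
whether the counters remain bounded. Indeed, a machine with unbounded
counters does not halt, and one with bounded counters can be run until it
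halts or repeats a configuration.

Given the $j$'th counter machine, form a pebble machine which works in
two stages. The first stage checks that $n$ is a power of $2$, and stops
if it is not. It does so by repeated halving: deal pile $1$ alternately
to piles $2$ and $3$, note the parity, and put pile $2$ back. When the
check succeeds, all pebbles are returned to pile $1$.

The second stage runs the counter machine on piles $2$ and $3$, taking
pebbles from pile $1$ and returning them there. It idles if the counter
machine halts.

If the counters are unbounded, then pile $1$ is eventually exhausted, so
$X_j=\emptyset$. If their sum has maximum $n_0$, then $X_j$ consists of
the powers of $2$ which are at least $n_0$.
\end{proof}

\section{The universality theorem}
\label{sec:main}

\begin{Definition}
An \emph{aperiodic point} of $A$ is a module
$P=\bigoplus_{a\geq0}ke_a$, with $e_a$ in degree $a$, which satisfies the
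following.
\begin{enumerate}
\item There is an $x\in A_1$ with $xe_a=e_{a+1}$ for all $a$.
\item The hyperplanes $T_a=\{y\in A_1\mid ye_a=0\}$ are pairwise
distinct.
\end{enumerate}
\end{Definition}

\begin{Setup}
\label{set:point}
Let $P$ be an aperiodic point. Each $P_{\geq\rho}(\rho)$ is also an
aperiodic point, so by remark \ref{rmk:Koszul} I can assume that $P$ has
a linear resolution. Put
\[
  B=A^{\otimes m},\qquad L=P^{\otimes m}.
\]
The tensor product of $m$ copies of that resolution is a linear
resolution of $L$. Write it as $\F M$, where $M$ is a
$\Lambda_m$-module.

The module $L$ has basis $e_a=e_{a_1}\otimes\cdots\otimes e_{a_m}$ for
$a\in\BN^m$, so $H_L(t)=(1-t)^{-m}$. For $y\in A_1$, let $y^{(j)}\in B_1$
be $y$ placed in the $j$'th factor.
\end{Setup}

\begin{Lemma}
\label{lem:tests}
Let $f\in L_n$, and let $j\neq l$.
\begin{enumerate}
\item The equations $y^{(j)}f=0$ hold for all $y\in T_0$ if and only if
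$f$ is a linear combination of vectors $e_a$ with $a_j=0$.
\item The equation $x^{(j)}g=x^{(l)}f$ has a solution $g\in L_n$ if and
only if $f$ is a linear combination of vectors $e_a$ with $a_j>0$. The
solution is unique. It is obtained from $f$ by lowering $a_j$ and raising
$a_l$ by one in every term.
\end{enumerate}
\end{Lemma}

\begin{proof}
The operator $y^{(j)}$ raises $a_j$ by one and multiplies by a scalar,
which is zero precisely when $y\in T_{a_j}$. Different terms of $f$ do
not interact. Since $T_0\subseteq T_{a_j}$ only for $a_j=0$, part (1)
follows. The $x^{(j)}$ act on the $e_a$ as commuting variables act on
monomials, and this gives part (2).
\end{proof}

Part (1) is the only place where aperiodicity is used. It supplies a test
for an empty pile.

\begin{Proposition}
\label{prp:simulation}
Suppose that a pebble machine with $m$ piles accepts the set $X$. Then
one can construct from it a $\Lambda_m$-module $N$ and integers $r$ and
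$s$ for which \eqref{equ:main} holds.
\end{Proposition}

\begin{proof}
I will write down a system of equations for elements of $L_n$. There is
one unknown $g$, an unknown $f_z$ for each state $z$, an unknown
$o_\varepsilon$ for each arrow $\varepsilon$, and an unknown $w_z$ for
each state carrying a test. Below, $y$ runs through a basis of $T_0$.
\begin{itemize}
\item[(a)] $y^{(j)}g=0$ for $j=2,\ldots,m$.
\item[(b)] If $z$ moves a pebble from pile $j$ to pile $l$ and has arrow
$\varepsilon$, then $x^{(j)}o_\varepsilon=x^{(l)}f_z$.
\item[(c)] If $z$ tests pile $j$, with arrow $\varepsilon$ for an empty
pile and arrow $\varepsilon'$ otherwise, then for one chosen $l\neq j$,
\[
  f_z=o_\varepsilon+o_{\varepsilon'},\qquad
  y^{(j)}o_\varepsilon=0,\qquad
  x^{(j)}w_z=x^{(l)}o_{\varepsilon'}.
\]
\item[(d)] If $z$ stops, then $f_z=0$.
\item[(e)] For every $z$,
\[
  f_z=\delta_{z,z_0}\,g+
  \lambda\sum_{\varepsilon\text{ ends at }z}o_\varepsilon.
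\]
\end{itemize}
Multiply the equations with scalar coefficients by $x^{(1)}$. This does
not affect the solutions, since $x^{(1)}$ acts injectively. The system is
then given by an $s\times r$ matrix $\Phi$ over $B_1$ which is
independent of $n$. By lemma \ref{lem:matrix}, it suffices to prove that
$\Ker\Phi_n$ has dimension $1$ for $n\in X$, and is zero otherwise.

Let $W$ be the finite dimensional vector space whose basis is the set of
configurations with $n$ pebbles. View $f=(f_z)$ as an element of $W$, by
letting $e_a$ in the component $f_z$ stand for $(z,a)$. Define
$\theta\colon W\to W$ by sending each terminal configuration to zero and
every other configuration to its successor. Let $\gamma_0$ be the initial
configuration.

By lemma \ref{lem:tests}, equation (a) says that
$g=c\,e_{(n,0,\ldots,0)}$ for a scalar $c$. The same lemma shows that
(b), (c) and (d) can be solved for the $o_\varepsilon$ and $w_z$ if and
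only if no terminal configuration occurs in $f$. The solution is then
unique, and $o_\varepsilon$ is the part of $\theta(f)$ which arrives along
$\varepsilon$. Equation (e) now reads
\[
  f=c\gamma_0+\lambda\theta(f).
\]

The map $\theta$ comes from a partial self-map of a finite set, so two of
its powers are equal. Its eigenvalues are therefore zero or roots of
unity, and $1-\lambda\theta$ is invertible. Hence $\Ker\Phi_n$ is
isomorphic to the space of scalars $c$ for which no terminal
configuration occurs in
\[
  c\,(1-\lambda\theta)^{-1}\gamma_0.
\]

Let $\gamma_0,\gamma_1,\ldots$ be the run of the machine. If $n\in X$,
then the $\gamma_i$ are non-terminal and span a $\theta$-stable subspace.
This subspace contains $(1-\lambda\theta)^{-1}\gamma_0$, so every $c$ is
allowed. If $n\notin X$, then the run ends at a terminal configuration
$\gamma_u$, and
\[
  (1-\lambda\theta)^{-1}\gamma_0
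  =\gamma_0+\lambda\gamma_1+\cdots+\lambda^u\gamma_u.
\]
The coefficient of $\gamma_u$ is non-zero, so only $c=0$ is allowed.
\end{proof}

Proposition \ref{prp:simulation} and lemma \ref{lem:space} together prove
the main result.

\begin{Theorem}[Universality]
\label{thm:main}
Suppose that $A$ has an aperiodic point, and let $X$ be a linear space
set. Then there are integers $m$, $r$, $s$ and $\Lambda_m$-modules $N$ and
$M$ with
\[
  \Poin_{N,M}(t)=(1+t)\sum_{n\in X}t^n+\frac{s-rt}{(1-t)^m}.
\]
\end{Theorem}

Three tensor factors are enough for undecidability.

\begin{Theorem}
\label{thm:three}
Suppose that $A$ has an aperiodic point. There is a $\Lambda_3$-module
$M$ with the following properties.
\begin{enumerate}
\item For some $N$, the series $\Poin_{N,M}(t)$ is transcendental over
$\BQ(t)$.
\item It is undecidable, for variable $N$, whether $\Poin_{N,M}(t)$ is
rational.
\end{enumerate}
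\end{Theorem}

\begin{proof}
Take $M$ from setup \ref{set:point}. Apply proposition
\ref{prp:simulation} to the machines of lemma \ref{lem:Minsky}, obtaining
modules $N_j$. The entries of all the matrices $\Phi$ lie in one finite
subset of $B_1$.

If $X_j$ is empty, then $\Poin_{N_j,M}(t)$ is rational. Otherwise it is a
rational function plus $(1+t)\sum_it^{2^i}$. The last sum has the unit
circle as a natural boundary, so it is transcendental.
\end{proof}

\section{Sklyanin algebras and quantum exterior algebras}
\label{sec:examples}

The next lemma is standard, and provides the other half of the dichotomy.

\begin{Lemma}
\label{lem:rational}
If $A$ is a finite module over its centre, then $\Poin_{N,M}(t)$ is
rational for all $m$ and all $\Lambda_m$-modules $N$ and $M$.
\end{Lemma}

\begin{proof}
The centre $Z$ is a finitely generated graded algebra by the Artin-Tate
lemma. For $B=A^{\otimes m}$, the complex $\Hom_B(\F N,\F M)$ is a bounded
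complex of finitely generated $Z^{\otimes m}$-modules. Its cohomology
modules have rational Hilbert series, and lemma \ref{lem:Ext} applies.
\end{proof}

\begin{Setup}
\label{set:families}
Let $A$ be one of the following algebras.
\begin{enumerate}
\item A skew polynomial ring, with relations $x_jx_i=q_{ij}x_ix_j$ for
$i<j$. Each $\Lambda_m$ is then a quantum exterior algebra.
\item A Sklyanin algebra over $\BC$ with $d\geq3$ generators, given by an
elliptic curve $C$, a line bundle of degree $d$ and a translation $\tau$;
see \cite[sec.\ 5]{JBGG}.
\end{enumerate}
The \emph{parameters} of $A$ are the $q_{ij}\in k^\times$ in the first
case, and $\tau$ in the second.
\end{Setup}

\begin{Theorem}
\label{thm:dichotomy}
Let $A$ be as in setup \ref{set:families}. If all its parameters have
finite order, then every series $\Poin_{N,M}(t)$ over every $\Lambda_m$
is rational. Otherwise, the conclusions of theorems \ref{thm:main} and
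\ref{thm:three} hold.
\end{Theorem}

\begin{proof}
If the parameters have finite order, then $A$ is finite over its centre.
In case (1) suitable powers of the $x_i$ are central, and in case (2)
this is a theorem of Tate and Van den Bergh \cite{TV}. So lemma
\ref{lem:rational} applies. In the remaining cases I need an aperiodic
point.

In case (1), suppose that $q=q_{ij}$ has infinite order. Put
\[
  x_ie_a=e_{a+1},\qquad x_je_a=q^ae_{a+1},
\]
and let the other generators act as zero. This defines a module. The
hyperplane $T_a$ meets $kx_i+kx_j$ in the line spanned by $x_j-q^ax_i$,
so the $T_a$ are distinct.

In case (2), let $P(p)$ be the point module of some $p\in C$. By
\cite[exam.\ 9.5]{Smith},
\[
  P(p)_{\geq1}(1)\cong P(\tau^{2-d}p).
\]
So $T_a$ is the space of linear forms vanishing at $\tau^{(2-d)a}p$. If
$\tau$ has infinite order, these hyperplanes are distinct. Countably many
hyperplanes do not cover the complex vector space $A_1$. Choose $x$
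outside all of them, and put $e_a=x^ae_0$.
\end{proof}

\begin{Example}
For a Sklyanin algebra, the two alternatives in theorem
\ref{thm:dichotomy} are exactly the periodic and the aperiodic case of
\cite[sec.\ 5]{JBGG}.

If $A=k\langle x,y\rangle/(yx-qxy)$ and $q$ has infinite order, then
theorem \ref{thm:three} applies to a quantum exterior algebra on six
generators, which has dimension $64$.
\end{Example}

\section{Vanishing of Ext}
\label{sec:vanishing}

Because of the rational summand in \eqref{equ:main}, the preceding
theorems say nothing about vanishing of the whole of $\Ext^i$. A
different construction is needed for that.

\begin{Setup}
\label{set:twist}
Let $k$ have characteristic zero, and consider the polynomial ring
\[
  S=k[\,z_{lj}\mid 1\leq l\leq m,\ 0\leq j\leq m\,].
\]
Grade it by $\BZ^m$, giving $z_{lj}$ the $l$'th unit vector as degree.
The total degree of $a\in\BZ^m$ is $|a|=\sum a_l$. Let $\BZ^m$ act on $S$
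by the graded automorphisms
\[
  \sigma^a(z_{l0})=z_{l0},\qquad
  \sigma^a(z_{lj})=z_{lj}-a_jz_{l0}\quad(j\geq1).
\]
Let $A$ be $S$ with the product $u*v=\sigma^b(u)v$ for $v\in S_b$. This
is a twist in the sense of Zhang \cite{Zhang}.
\end{Setup}

\begin{Remark}
\label{rmk:twist}
A $\BZ^m$-graded $S$-module $Y$ gives an $A$-module $Y^\natural$, with
$u*y=\sigma^b(u)y$ for $y\in Y_b$. This is an equivalence of categories
of $\BZ^m$-graded modules. It preserves free modules and the degrees of
their generators.

Let $Y^{[a]}$ be $Y$ with $u\in S$ acting as $\sigma^{-a}(u)$. The
definitions give $Y^\natural(-a)=(Y^{[a]}(-a))^\natural$. Hence, for
finitely generated $Y$,
\begin{equation}
\label{equ:twist}
  \Ext^p_A(Y^\natural,Y'^\natural)_a\cong\Ext^p_S(Y^{[a]},Y')_a.
\end{equation}

The homogeneous left ideals of $A$ are the homogeneous ideals of $S$, and
$A^{\operatorname{op}}$ is isomorphic to the twist by the inverse action.
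So $A$ is noetherian on both sides. For the total grading, it is Koszul of
global dimension $m(m+1)$. It is AS regular by \eqref{equ:twist} with
$Y=k$ and $Y'=S$.
\end{Remark}

Let $f\in\BZ[u_1,\ldots,u_m]$ be non-zero, of degree $e$. Put
$Q=k[w_0,\ldots,w_m]$, and let $G\in Q$ be the form of degree $e$ with
\[
  G(1,a_1,\ldots,a_m)=f(a_1+m,\ldots,a_m+m).
\]
Put $R=Q/(G)$, and define two cyclic $S$-modules by
\[
  U=S/(z_{lj}\mid j\geq1),\qquad
  Y=\bigoplus_{b\in\BN^m}R_{|b|}.
\]
On $Y$, the variable $z_{lj}$ multiplies by $w_j$ and raises $b_l$ by
one.

\begin{Lemma}
\label{lem:Diophantine}
Let $a\in\BZ^m$, put $b=a+(m,\ldots,m)$, and suppose that
$|b|\geq m^2+e$. If $b\in\BN^m$ and $f(b)=0$, then
$\Ext^{m^2}_A(U^\natural,Y^\natural)_a\neq0$. Otherwise,
$\Ext^p_A(U^\natural,Y^\natural)_a=0$ for all $p$.
\end{Lemma}

\begin{proof}
The module $U^{[a]}$ is the quotient of $S$ by the regular sequence of
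$m^2$ linear forms $z_{lj}-a_jz_{l0}$ with $j\geq1$. The sum of their
degrees is $(m,\ldots,m)$. By \eqref{equ:twist} and self-duality of the
Koszul complex, the $p$'th Ext group is the degree $b$ part of the
$(m^2-p)$'th Koszul homology of these forms on $Y$. This is zero unless
$b\in\BN^m$, so assume $b\in\BN^m$.

The Koszul complex has a summand for each tuple of subsets
$J_1,\ldots,J_m$ of $\{1,\ldots,m\}$. In degree $b$, the summand is
$R_{|b|-\sum|J_l|}$ if $|J_l|\leq b_l$ for all $l$, and is zero otherwise.
Let $K$ be the Koszul complex over $Q$ on the $m$ forms $w_j-a_jw_0$, and
let $K_{\leq c}$ be its subcomplex in homological degrees at most $c$.
The complex to be studied is then the degree $|b|$ part of
\begin{equation}
\label{equ:Koszul}
  R\otimes_QK_{\leq b_1}\otimes_Q\cdots\otimes_QK_{\leq b_m}.
\end{equation}

Since $|b|\geq m^2$, some $b_l$ is at least $m$. The corresponding factor
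is all of $K$, which is a free resolution of $k[w_0]$. Replace $R$ by its
resolution $Q(-e)\to Q$, and then replace this factor by $k[w_0]$. The
differentials of the other factors become zero. So \eqref{equ:Koszul} is
quasi-isomorphic to a direct sum of complexes
\[
  k[w_0](-c-e)\xrightarrow{\ f(b)w_0^e\ }k[w_0](-c)
\]
in homological degrees $c+1$ and $c$, where $0\leq c\leq m^2-m$. The value
$c=0$ occurs.

In degree $|b|\geq m^2+e$, each of these complexes is the map $k\to k$
given by $f(b)$. They are all exact if $f(b)\neq0$. If $f(b)=0$, there is
homology in degree zero.
\end{proof}

\begin{Theorem}
\label{thm:vanishing}
Let $A$ be as in setup \ref{set:twist}. There is an $A^!$-module $M$, and
an algorithm assigning an $A^!$-module $N_f$ to each non-zero
$f\in\BZ[u_1,\ldots,u_m]$, such that
\[
  \Ext^i_{A^!}(M,N_f)=0\ \text{ for } i\gg0
\]
if and only if $f$ has only finitely many zeros in $\BN^m$. For
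$m\geq10$, this property of $N_f$ is undecidable.
\end{Theorem}

\begin{proof}
The Koszul resolution of $U$ gives a linear resolution $\F M$ of
$U^\natural$. Choose $\rho$ so that $Y_{\geq\rho}(\rho)$ has a linear
resolution over $S$, where truncation and shift refer to total degree.
Both $\rho$ and a $\BZ^m$-graded resolution of $Y_{\geq\rho}$ can be
computed over $\BQ$ with commutative Gr\"obner bases. Applying
$(-)^\natural$ and shifting gives a linear resolution $\F N_f$ of
$Y^\natural_{\geq\rho}(\rho)$.

The quotient $Y/Y_{\geq\rho}$ is finite dimensional, so it affects the
Ext groups over $A$ in only finitely many degrees. Lemma \ref{lem:Ext}
therefore gives
\[
  \Ext^i_{A^!}(M,N_f)\cong\bigoplus_{p=0}^{m^2}\
  \bigoplus_{|a|=i+\rho-p}\Ext^p_A(U^\natural,Y^\natural)_a
\]
for $i\gg0$. By lemma \ref{lem:Diophantine}, this is non-zero if $f$ has
a zero $b\in\BN^m$ with $|b|=i+\rho$. It is zero unless $f$ has a zero
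$b\in\BN^m$ with
\[
  i+\rho\leq|b|\leq i+\rho+m^2.
\]
This proves the equivalence.

By a theorem of Matiyasevich, it is undecidable whether an integer
polynomial in nine variables has a zero in $\BN^9$; see \cite{Jones}.
Regard such a polynomial as a polynomial in $m\geq10$ variables. It then
has finitely many zeros if and only if it has none.
\end{proof}

\begin{Example}
Take $m=2$, so that $A^!$ has dimension $64$, and let $f=u_2-u_1^2$. For
large $i$, the group $\Ext^i_{A^!}(M,N_f)$ is non-zero when $i+\rho$ has
the form $c^2+c$. It is zero when $i+\rho$ has distance more than $4$
from all such numbers. So the cohomology has arbitrarily long gaps, but
does not vanish eventually.
\end{Example}

\end{document}
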